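\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses*}{Standing hypotheses (SH)}

\title[Limit measures for irrational flows with stopping points]{Classification of limit measures for irrational flows with stopping points}
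\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider irrational linear flows on the two-torus, reparameterized so as to have finitely many stopping points of quadratic order. For two stopping points, we compute the almost sure limit set of the empirical measures for every slope and every position of the points. This gives necessary and sufficient conditions for a physical measure and for extreme historic behaviour. In particular, for every irrational slope, almost every position gives extreme historic behaviour. For three or more stopping points, we answer a question of Andersson and Guih\'eneuf: the limit set is the whole simplex of invariant measures for every slope and generic positions, but it is a one-dimensional star for almost all parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

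Time averages of a smooth flow may diverge on a set of positive Lebesgue measure. The standard example, attributed to Bowen and analysed by Takens \cite{Ta}, is an attracting cycle of two saddles. Following Ruelle \cite{Ru}, one speaks of \emph{historic behaviour}. When the averages diverge, the natural problem is to find all their accumulation points. For intermittent maps with several equally sticky neutral fixed points, Coates, Melbourne and Talebi \cite{CMT} showed that these fill a simplex when the return times have tail index less than one. Coates and Schindler \cite{CS} recently found a star-shaped set when the index equals one.

Andersson and Guih\'eneuf \cite{AG} introduced a family of zero entropy examples, in which the answer depends on arithmetic: irrational flows on the torus with two stopping points. Their main theorem gives historic behaviour for almost all parameters, an extreme form of it for generic parameters, and a physical measure for a dense set of parameters. Kanigowski and Schindler \cite{KS} then proved that the extreme form occurs for almost all parameters, as conjectured in \cite{AG}. In this paper we determine the accumulation points for \emph{all} parameters.

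\subsection*{Setting and summary of results}

Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x$ to $\Z$.

\begin{hypotheses*}
The flow $\phi^t$ on $\T^2$ is generated by the vector field $\varphi\cdot(1,\alpha)$, where
\begin{enumerate}
\item $\alpha$ is irrational;
\item $\varphi:\T^2\to[0,\infty)$ is $C^3$ and has exactly $d\ge2$ zeros $\p_1,\dots,\p_d$;
\item each Hessian $D^2\varphi(\p_i)$ is positive definite.
\end{enumerate}
\end{hypotheses*}

As in \cite{AG}, $p\omega(\x)$ denotes the set of weak-$*$ accumulation points, as $t\to\infty$, of the measures $\mu_\x^t=\frac1t\int_0^t\delta_{\phi^s(\x)}\,ds$. It is compact and connected. Put $c_i=(\det D^2\varphi(\p_i))^{-1/2}$ and, for nonzero $\xi\in[0,\infty)^d$,
\[
\mu[\xi]=\frac{\sum_i c_i\xi_i\delta_{\p_i}}{\sum_i c_i\xi_i},\qquad \mu_\infty=\mu[1,\dots,1].
\]
We write $[\mu,\nu]$ for the segment joining two measures. Choose a circle $\Sigma=\{x_0\}\times\T$ containing no stopping point, and define $\beta_i\in\T$ by
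\[
\p_i=(x_0,\beta_i)+t_i(1,\alpha),\qquad 0<t_i<1.
\]

Suppose first that $d=2$. We choose $\Sigma$ so that $\beta=\beta_2-\beta_1\neq0$, which is always possible \cite[\S2.1]{AG}. The flow has a \emph{physical measure} if $p\omega(\x)$ is almost everywhere a single measure, and historic behaviour otherwise. The historic behaviour is \emph{extreme} if $p\omega(\x)=[\delta_{\p_1},\delta_{\p_2}]$ almost everywhere.

Our answer involves two series. With the convention $1/\infty=0$, the first is
\begin{equation}\label{defH}
H(\beta)=\sum_{N\ge1}\frac1{W_N(\beta)},\qquad
W_N(\beta)=\sum_{j=1}^N\Big(\frac1{\|j\alpha\|}+\frac1{\|j\alpha+\beta\|}\Big).
\end{equation}
For the second, let $p_n/q_n$ be the convergents of $\alpha=[a_0;a_1,a_2,\dots]$. Throughout we discard the finitely many $n$ with $\log q_n<4$. Set
\[
L_n=\log q_n,\qquad A_n=\frac1{q_n\|q_n\alpha\|L_n},\qquad w_n=\frac{\log A_n}{L_n}.
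\]
Thus $A_n$ is comparable to $a_{n+1}/\log q_n$. Let $u_n\in[0,1)$ be the fractional part of $(-1)^nq_n\beta$, and let $b_n=\|q_n\beta\|=\min(u_n,1-u_n)$. For $0<s<1$ and $B\ge3$ put
\begin{gather*}
\cN(s,B)=\{n:\ A_n\ge B,\ b_nL_n\ge A_n^{-s}\},\\
K_\beta(s,B)=\sum_{n\in\cN(s,B)}\min(1-u_n,w_n).
\end{gather*}
This sum is nondecreasing in $s$ and nonincreasing in $B$.

\begin{definition}
If $H(\beta)=\infty$, let $\sigma(\beta)=0$. Otherwise let
\[
\sigma(\beta)=\sup\{s\in(0,1):\ K_\beta(s,B)<\infty\text{ for some }B\},\qquad \sup\emptyset=0 .
\]
\end{definition}

\begin{theo}\label{T1}
Let $\phi^t$ be any flow satisfying (SH) with $d=2$. Then for almost every $\x$,
\[
p\omega(\x)=\Big[\ \mu\big[2-\sigma(\beta),\,\sigma(\beta)\big]\ ,\ \mu\big[\sigma(-\beta),\,2-\sigma(-\beta)\big]\ \Big].
\]
In particular, there is extreme historic behaviour if and only if $\sigma(\beta)=\sigma(-\beta)=0$, and a physical measure if and only if $\sigma(\beta)=\sigma(-\beta)=1$.
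\end{theo}

The next theorem collects consequences of this formula.

\begin{theo}\label{T2}
Consider flows satisfying (SH) with $d=2$.
\begin{enumerate}
\item For \emph{every} irrational $\alpha$, there is extreme historic behaviour for all $\beta$ in a $G_\delta$ set of full measure, namely whenever
\begin{equation}\label{extreme}
\sum_{n:\ \|q_n\beta\|>1/4}\Big(1-\frac{\log q_n}{\log q_{n+1}}\Big)=\infty .
\end{equation}
\item For almost every $\alpha$, the set of $\beta$ without extreme historic behaviour has Hausdorff dimension zero.
\item If $H(0)=\infty$, there is historic behaviour for every position of the stopping points. Almost surely $p\omega(\x)$ contains $\delta_{\p_1}$ or $\delta_{\p_2}$, and it contains both if $\beta$ is rational.
\item If $H(0)<\infty$, there is a physical measure if and only if for each $s\in(0,1)$ there is $B$ with $\sum_{n\in\cN(s,B)}w_n<\infty$. This holds when $\beta\in\Z\alpha$.
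\item If $q_{n+1}\ge q_n^2$ for all large $n$, then every closed subsegment of $[\delta_{\p_1},\delta_{\p_2}]$ containing $\mu_\infty$ occurs as the almost sure limit set. More precisely, $(\sigma(\beta),\sigma(-\beta))$ takes each value in $[0,1]^2$ on a dense set of $\beta$.
\end{enumerate}
\end{theo}

Items (1) and (2) each strengthen \cite[Theorem 1.7]{KS}, which concerns almost every pair $(\alpha,\beta)$. Item (1) also removes the Liouville hypothesis from \cite[Theorem 6.7]{AG}. Items (3) and (4) identify exactly the slopes that admit a physical measure for some position of the points. Item (5) gives limit sets whose endpoints are neither $\mu_\infty$ nor Dirac masses.

\begin{remark}
The case of stopping points on the same orbit is essentially due to Kanigowski and Schindler. For the observable $1/x+1/(1-x)$, they prove that the upper limit of the ratio of a term to the sum of the preceding terms is almost surely $0$ or $\infty$, according as an explicit series in the $q_n$ converges or diverges. They also prove that the first case occurs for a null set of slopes of Hausdorff dimension $1/2$ \cite[Theorems 1.1 and 1.3]{KS}. Taking $\beta=\alpha$ in Theorem~\ref{ratio} below shows that this set is $\{\alpha:H(0)<\infty\}$. Our proofs do not use these results. Related laws for trimmed sums are in Auer and Schindler \cite{AS}.
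\end{remark}

\subsection*{Three or more stopping points}

Question 1.3 of \cite{AG} asks, for $d=3$, whether $p\omega(\x)$ is the whole simplex for almost all or for generic parameters, and what its dimension is if it is not. The two notions of typicality give opposite answers.

\begin{theo}\label{T3}
Consider flows satisfying (SH) with $d\ge3$.
\begin{enumerate}
\item Suppose that $\sum_n(L_{n+1}/L_n-1)^2<\infty$, which holds for almost every $\alpha$. Then for almost every $(\p_1,\dots,\p_d)$,
\[
p\omega(\x)=\bigcup_{i=1}^d\,[\mu_\infty,\delta_{\p_i}]\qquad\text{for almost every }\x .
\]
\item For every irrational $\alpha$ and a residual set of $(\p_1,\dots,\p_d)$, the set $p\omega(\x)$ is almost everywhere the convex hull of $\delta_{\p_1},\dots,\delta_{\p_d}$. The same holds for a residual set of $(\alpha,\p_1,\dots,\p_d)$.
\end{enumerate}
\end{theo}

\subsection*{Strategy and outline of the paper}

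Section~\ref{SecFlow} recalls from \cite{AG} the reduction to Birkhoff sums of $\|x\|^{-1}$ over the rotation. Two mechanisms, both already used in \cite{AG}, can make such a sum unusually large. One is a single very close visit to $0$. The other is a slow passage across $0$ of a progression of step $\|q_n\alpha\|$. The series $H$ counts close visits that are not compensated by an earlier visit to the other singularity, and $K$ counts unbalanced passages.

Sections~\ref{SecRot} and~\ref{SecEst} contain the tools, including a formula for a passage with the exact leading constant. Section~\ref{SecLow} shows that the ratio of the two sums becomes large when a series diverges. The main step is Section~\ref{SecUp}, where we match terms of the two sums to show that it cannot become large in any other way. Sections~\ref{SecCor} and~\ref{SecMore} prove Theorems~\ref{T2} and~\ref{T3}.

\section{From the flow to Birkhoff sums}\label{SecFlow}

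Let $\psi(x)=\|x\|^{-1}$. Write $S_Ng(x)=\sum_{j=0}^{N-1}g(x+j\alpha)$, and
\[
S_N=S_N\psi,\qquad \bS_N(x)=\big(S_N(x-\beta_1),\dots,S_N(x-\beta_d)\big).
\]
The following is the version for $d$ points of \cite[Proposition 3.4]{AG}.

\begin{proposition}\label{reduction}
Suppose that the $\beta_i$ are distinct. For almost every $x\in\T$, the set $p\omega(x_0,x)$ consists of the limits of convergent sequences
\[
\nu_k\in\big[\mu[\bS_{N_k}(x)],\ \mu[\bS_{N_k+1}(x)]\big],\qquad N_k\to\infty .
\]
\end{proposition}

\begin{proof}
Take small flow boxes around the $\p_i$. By \cite[Lemma 2.3]{AG}, the time that the orbit of $(x_0,y)$ spends in the $i$th box before returning to $\Sigma$ is $\kappa c_i\psi(y-\beta_i)+g_i(y)$, where $\kappa>0$ is a universal constant and $g_i\in L^1(\T)$. The time spent outside the boxes during one turn is bounded. By the ergodic theorem, $S_Ng_i=O(N)$ and $S_N/N\to\infty$ almost everywhere. So after $N$ turns the time spent in the $i$th box is $(1+o(1))\kappa c_iS_N(x-\beta_i)$, and the proportion of time spent outside the boxes tends to $0$.

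The boxes can be taken arbitrarily small. Hence every limit measure is carried by the stopping points and is determined by the masses of the boxes. As the $\beta_i$ are distinct, each turn meets at most one box when the boxes are small. During a turn, the vector of times spent in the boxes therefore runs along a line segment. Normalizing this vector gives the statement.
\end{proof}

The set $p\omega(\x)$ is constant along orbits, so a statement about almost every point of $\Sigma$ extends to almost every point of $\T^2$. When $d=2$, Proposition~\ref{reduction} says that the endpoints of $p\omega(\x)$ are given by the upper and lower limits of $S_N(x-\beta_1)/S_N(x-\beta_2)$. Theorem~\ref{T1} thus follows from the next result, applied to $\beta$ and to $-\beta$.

\begin{theorem}\label{ratio}
For every irrational $\alpha$, every $\beta\in\T\setminus\{0\}$ and almost every $x$,
\[
\limsup_{N\to\infty}\frac{S_N(x)}{S_N(x-\beta)}=\frac2{\sigma(\beta)}-1\in[1,\infty].
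\]
\end{theorem}

\section{Circle rotations}\label{SecRot}

\subsection{Notation and classical facts}

Put $\lambda_n=\|q_n\alpha\|$ and $r_n=1/(q_n\lambda_n)=A_nL_n$. When $n$ is understood we write $p,q,\lambda,r,L,A,w,u,b$ without the index, and $Q=q_{n+1}$. Recall that
\[
q\alpha-p=(-1)^n\lambda,\qquad \frac1{2Q}<\lambda<\frac1Q,\qquad \min_{0<j<Q}\|j\alpha\|=\lambda,\qquad q_{n+2}\ge2q_n .
\]
In particular $Q/q<r<2Q/q$. Any $q$ consecutive points of an orbit are $1/(2q)$-separated, so
\begin{equation}\label{block}
S_q(x)=\max_{0\le j<q}\psi(x+j\alpha)+O(qL).
\end{equation}
To $x\in\T$ we associate $z=z_n(x)=(-1)^nq_nx\in\T$. It is uniformly distributed when $x$ is. We have
\begin{equation}\label{zcoord}
z_n(x-\beta)=z-u,\qquad q\,\|x+j\alpha\|\ge\|z+j\lambda\| .
\end{equation}

Let $P_n$ be one of the sets $\{j/q_n:0\le j<q_n\}$ and $\{j\alpha:0\le j<q_n\}$. For $g$ of bounded variation and every $x$,
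\begin{equation}\label{DK}
\Big|\sum_{y\in P_n}g(x\pm y)-q_n\int g\Big|\le\Var g .
\end{equation}
For the first set this is a Riemann sum estimate. For the second it is the Denjoy--Koksma inequality \cite{He}.

\subsection{Shrinking targets}

We use the following result of Fuchs and Kim.

\begin{theorem}[{\cite[Theorem 1.2]{FK}}]\label{FKthm}
Let $(h_N)$ be positive and nonincreasing. If $\sum_n\sum_{q_n\le N<q_{n+1}}\min(h_N,\lambda_n)=\infty$, then for almost every $x$ there are infinitely many $N$ with $\|x+N\alpha\|<h_N$.
\end{theorem}

The variance argument in their proof also gives the next lemma.

\begin{lemma}\label{BC}
Let $I_n$ be an arc of length at most $1/(2q_n)$, let $E_n=I_n-P_n$, and let $\theta_n\in[0,1]$. If $\sum\theta_n\Leb(E_n)=\infty$, then $\sum\theta_n1_{E_n}=\infty$ almost everywhere. This applies in particular to $E_n=\{x:z_n(x)\in I'_n\}$, where $I'_n$ is an arc of length at most $1/2$.
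\end{lemma}

\begin{proof}
The $q_n$ arcs forming $E_n$ are disjoint. For $m<n$, \eqref{DK} gives
\[
\Leb(E_m\cap E_n)=\int_{I_n}\sum_{y\in P_n}1_{E_m}(x-y)\,dx\le\Leb(E_n)\Big(\Leb(E_m)+\frac{2q_m}{q_n}\Big).
\]
Since $\sum_{m<n}q_m\le4q_n$, the variance of $\sum_{n\le k}\theta_n1_{E_n}$ is at most $17$ times its mean. Chebyshev's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{nested}
Let $\cN$ be an infinite set of indices. For each $n\in\cN$ let $I_n$ be a closed arc, of length at least $4/r_n$ when $n$ is large. Then the set of $\beta$ such that $z_n(\beta)\in I_n$ for all large $n\in\cN$ is dense.
\end{lemma}

\begin{proof}
The set $z_n^{-1}(I_n)$ consists of $q_n$ evenly spaced closed arcs of length at least $4\lambda_n>2/q_{n+1}$. Every closed arc of length $2/q_n$ contains one of them. So we can choose a nested sequence of these arcs inside any given arc.
\end{proof}

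\section{Some estimates}\label{SecEst}

\subsection{Truncated sums}

We write $\psi\wedge h=\min(\psi,h)$. At the scale $n$, put
\[
f=\psi\wedge r,\qquad J(z,T)=\int_0^Tf(z+v)\,dv,\qquad \widetilde S_N=S_N(\psi\wedge\lambda^{-1}).
\]
For all $z$ and all $\eps>0$,
\begin{align}
J(z,T)&\le2+2\log^+(rT)&&(0\le T\le1),\label{J1}\\
J(z,T)&\le\eps TL+2(T+1)\log^+(A/\eps)&&(T\ge0).\label{J2}
\end{align}
The first bound holds because $J(z,T)\le2\int_0^T\min(1/v,r)\,dv$. The second holds because $\Leb\{\psi>t\}\le2/t$, which gives $\int_\T(f-\eps L)^+\le2\log^+(A/\eps)$.

The next lemma refines the comparison with a rational rotation in \cite[\S5]{AG}.

\begin{lemma}\label{structure}
For all $x\in\T$ and $N\ge0$, with absolute implied constants,
\begin{align}
S_N(\psi\wedge4q)(x)&=2NL+O(N+qL),\label{bulk}\\
\widetilde S_N(x)&=2NL+\lambda^{-1}J(z,N\lambda)+O(N+qL+\lambda^{-1}).\label{passage}
\end{align}
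Moreover, $S_N(x)=\widetilde S_N(x)$ if $\|z+v\|\ge1/r$ for all $v\in[0,N\lambda]$.
\end{lemma}

\begin{proof}
Changing $N$ by at most $q$ changes $2NL$ by $O(qL)$, and changes $\lambda^{-1}J(z,N\lambda)$ by at most $qr=\lambda^{-1}$. By monotonicity in $N$ we may therefore assume that $N=kq$. The function $\psi\wedge4q$ has integral $2L+O(1)$ and variation at most $8q$, so \eqref{bulk} follows from \eqref{DK}.

Let $\Psi=\psi\wedge\lambda^{-1}$, $\rho=(-1)^n\lambda$ and $\Phi(y)=\sum_{i=0}^{q-1}\Psi(y+i/q)$. The point $y+i/q$ nearest to $0$ has norm $\|qy\|/q$, and contributes $qf(qy)$ to $\Phi(y)$. The other points have norm at least $1/(2q)$ and are spaced by $1/q$ on both sides of $0$. Hence
\[
\Phi(y)=qf(qy)+2qL+O(q).
\]
For $0\le m<k$ and $0\le i<q$, the point $x+(mq+i)\alpha$ lies on the arc
\[
\Gamma_{m,i}=\{x+ip/q+t\rho:\ m\le t\le m+1\}.
\]
The value of $\Psi$ at this point differs from its mean on the arc by at most $\int_{\Gamma_{m,i}}|\Psi'|$. The arcs cover almost every point at most $N\lambda+1$ times, and $\int|\Psi'|\le2/\lambda$. Therefore
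\[
\widetilde S_N(x)=\int_0^k\Phi(x+t\rho)\,dt+O(N+\lambda^{-1}).
\]
Since $f$ is even, the substitution $v=tq\lambda$ gives \eqref{passage}. The last assertion follows from \eqref{zcoord}.
\end{proof}

\subsection{Sums of reciprocals}

Write $W_N=W_N(\beta)$, and put
\[
U_N=\sum_{j=1}^N\psi(j\alpha),\qquad \Delta(N)=\Delta_\beta(N)=\min_{1\le j\le N}\|\beta+j\alpha\| .
\]
By \eqref{zcoord},
\begin{equation}\label{Delta}
q\,\Delta(N)\ge\min_{1\le j\le N}\|u+j\lambda\|\ge b-N\lambda .
\end{equation}
Bounds of the following kind are classical; see Beresnevich, Haynes and Velani \cite{BHV}.

\begin{lemma}\label{recip}
We have $W_N\le5U_N+1/\Delta(N)$ for all $N$. Moreover, $U_N=O(qL)$ for $N<q$, and
\[
U_N=O\big((N+q)L+\lambda^{-1}\log(2+N/q)\big)\qquad\text{for }N<Q .
\]
\end{lemma}

\begin{proof}
Let $\ell$ realize the minimum $\Delta(N)$. For $j\ne\ell$ in $[1,N]$ we have $\|(j-\ell)\alpha\|\le2\|\beta+j\alpha\|$, so the corresponding terms $\psi(\beta+j\alpha)$ add up to at most $4U_N$. The second assertion follows from the separation of the points $j\alpha$, $0\le j<q$. If $N<Q$ then $U_N\le\widetilde S_{N+1}(0)$, and we apply \eqref{passage} and \eqref{J1}.
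\end{proof}

\begin{lemma}\label{summable}
If $H(\beta)<\infty$, then
\[
\sum_{n:\ b_n\ge1/r_n}\min\Big(b_n,\frac1{L_n}\Big)<\infty
\qquad\text{and}\qquad
\sum_{\substack{n:\ A_n\ge3\\ 1/r_n\le u_n\le1/2}}\frac1{L_n\log A_n}<\infty .
\]
\end{lemma}

\begin{proof}
Suppose that $b\ge1/r$ and $q/4<j\le q/2$. Then $j\lambda\le b/2$, so \eqref{Delta} and Lemma~\ref{recip} give $W_j=O(qL+q/b)$. The sum of $1/W_j$ over these $j$ is thus at least a constant times $\min(b,1/L)$. Each $j$ is used for at most two values of $n$.

Suppose now that $A\ge3$, $1/r\le u\le1/2$ and $q\le j\le Aq$. Note that $Aq=1/(\lambda L)<Q$ and $j\lambda\le1/4$. So \eqref{Delta} gives $\Delta(j)\ge1/(qr)=\lambda$, and Lemma~\ref{recip} gives $W_j=O(\lambda^{-1}\log A)$. There are at least $Aq/2$ such $j$, so the sum of $1/W_j$ is at least a constant times $1/(L\log A)$. These ranges of $j$ are disjoint.
\end{proof}

\section{Divergence of ratios: the lower bound}\label{SecLow}

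In this section and the next we write $F_N=S_N(x)$ and $G_N=S_N(x-\beta)$. The two propositions below give the inequality $\ge$ in Theorem~\ref{ratio} when $\sigma(\beta)<1$. The remaining case is treated at the end of the section.

\subsection{Close visits}

As in \cite[\S7]{AG}, close visits are supplied by the theorem of Fuchs and Kim.

\begin{proposition}
If $H(\beta)=\infty$, then $\limsup F_N/G_N=\infty$ almost everywhere.
\end{proposition}

\begin{proof}
All the $W_N$ are finite, and $W_N\ge1/\lambda_n$ for $N\ge q_n$. Let $0<\eps<1/2$. By Theorem~\ref{FKthm}, for almost every $x$ there are infinitely many $N$ for which $y=x+N\alpha$ satisfies $\|y\|<\eps/W_N$. For large such $N$ we have $\|y\|\le\frac12\|\beta+i\alpha\|$ for $0\le i\le N$. Hence
\[
G_{N+1}=\sum_{i=0}^N\psi(y-\beta-i\alpha)\le2W_N+2\psi(\beta),
\]
whereas $F_{N+1}\ge W_N/\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Slow passages}

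\begin{proposition}
Let $0<s<1$, and suppose that $K_\beta(s,B)=\infty$ for every $B$. Then $\limsup F_N/G_N\ge2/s-1$ almost everywhere.
\end{proposition}

\begin{proof}
Fix $0<\eps<1/4$ and $B\ge3$ with $B^{1-s}\ge2/\eps$. By Lemma~\ref{BC}, for almost every $x$ there are infinitely many $n\in\cN(s,B)$ for which $z=-y$ with
\[
\tfrac\eps2\min(1-u,w)\le y\le\eps\min(1-u,w).
\]
Take such an $n$. We stop the orbit just after its passage across the first singularity. Put
\[
h=\frac{\eps A^{-s}}{2L},\qquad N=\Big\lfloor\frac{y+h}\lambda\Big\rfloor,\qquad T=N\lambda .
\]
Since $b\ge A^{-s}/L$ and $w\ge1/L$, we have $1/r\le h\le\min(y,b/2)$. In particular $N\ge q$, $T\le1$ and $TL\le2\eps\log A$.

We have $J(z,T)\ge\int_{-y}^hf-r\lambda\ge\log(ry)+\log(rh)-1$. So \eqref{passage} gives
\[
\lambda F_N\ge\log(ry)+(1-s)\log A-O_\eps(1).
\]
For $v\in[0,T]$, the point $-(z-u+v)$ lies in $[u-h,u+y]$. This interval is at distance at least $b/2\ge1/r$ from $\Z$. Lemma~\ref{structure} therefore gives
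\begin{align*}
\lambda G_N&\le2TL+\int_{u-h}^{u+y}\Big(\frac1t+\frac1{1-t}\Big)dt+O(1)\\
&\le4\eps\log A+\log(1+y/u)+O(1),
\end{align*}
where we used $h\le u/2$ and $h\le y\le(1-u)/2$.

If $u\ge1/2$, then $y/u\le1$ and $\log(ry)\ge0$. If $u<1/2$, then $y\ge\eps/(2L)$, so $ry\ge\eps A/2$; also $y/u\le A^s\log A$. In both cases
\[
\frac{F_N}{G_N}\ge\min\Big(\frac{1-s}{4\eps},\ \frac{2-s}{s+4\eps}\Big)-o(1),
\]
where $o(1)$ tends to $0$ as $B\to\infty$, uniformly in $n$ and $x$. Let $B\to\infty$ and then $\eps\to0$, along sequences.
\end{proof}

Finally, $\Leb\{x:\max_{0\le j<q}\psi(x+j\alpha)>\eps qL\}\le2/(\eps L)$, and at most one of $q$ consecutive terms exceeds $4q$. By \eqref{DK} applied to $\psi\wedge4q$, it follows that $S_{q_n}/(2q_nL_n)\to1$ in measure. So $F_{q_n}/G_{q_n}\to1$ almost everywhere along a subsequence. This gives the lower bound when $\sigma(\beta)=1$.

\section{Comparison of sums: the upper bound}\label{SecUp}

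\subsection{Statement and ideas of proof}

The following proposition completes the proof of Theorem~\ref{ratio}, and hence of Theorem~\ref{T1}.

\begin{proposition}\label{upper}
Let $0<s<1$ and $\tau=2/s-1$. Suppose that $H(\beta)<\infty$ and that $K_\beta(s,B)<\infty$ for some $B$. Then $\limsup F_N/G_N\le\tau$ almost everywhere.
\end{proposition}

We assume these hypotheses throughout the section. We first compare the integrals $J$ attached to the two singularities. This controls the truncated sums up to an error $O(\lambda^{-1})$. Two difficulties remain: terms larger than $\lambda^{-1}$, and times at which the whole sum is $O(\lambda^{-1})$. In both cases we find a single delay $\ell$ that matches all the relevant terms of $F_N$ with earlier terms of $G_N$. The delay comes from the next lemma.

\begin{lemma}\label{shadow}
Almost every $x$ has the following property. Along any sequence of integers $j\to\infty$ for which $U_j=O(\psi(x+j\alpha))$, we have $\Delta(j)=o(\|x+j\alpha\|)$.
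\end{lemma}

\begin{proof}
Since $H(\beta)<\infty$, the Borel--Cantelli lemma gives $\psi(x+j\alpha)=o(W_j)$ almost everywhere. Now use $W_j\le5U_j+1/\Delta(j)$.
\end{proof}

Here is how it will be applied. Let $1\le j_0<N$, and let $\ell\le j_0$ realize the minimum $\Delta(j_0)$. For $j_0\le j<N$, the point $x-\beta+(j-\ell)\alpha$ is at distance $\Delta(j_0)$ from $x+j\alpha$. Hence
\begin{equation}\label{match}
\psi\big(x-\beta+(j-\ell)\alpha\big)\ge\frac{\psi(x+j\alpha)}{1+\Delta(j_0)\psi(x+j\alpha)}\qquad(j_0\le j<N).
\end{equation}
The left-hand sides are distinct terms of $G_N$.

\subsection{Comparison of passages}

\begin{lemma}\label{sweep}
Let $0<\eps<1$ and $M\ge1$. There is $C$ such that, for almost every $x$, all large $n$ and all $T\in[0,M]$,
\begin{equation}\label{sweepeq}
J(z,T)\le(\tau+\eps)J(z-u,T)+2\eps TL+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=J(z,T)-J(z-u,T)$. By periodicity, the second interval of integration can be obtained from the first by a shift by $-u$ or by $1-u$. So
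\begin{equation}\label{shift}
D\le\int_{z+T-u}^{z+T}f\qquad\text{and}\qquad D\le\int_z^{z+1-u}f .
\end{equation}
We may increase $B$. Since $(\tau-1)s=2(1-s)$, we can assume that every real $A\ge B$ satisfies
\begin{equation}\label{Blarge}
A^s\ge4\log A,\qquad 2+2(1-s)\log A\le(\tau-1+\eps)\log\frac{A^s}{3\log A}.
\end{equation}
If $A_n<B$, then \eqref{sweepeq} follows from \eqref{J2}. If $b\le1/r$, then $D\le br\le1$ by \eqref{shift}. The other indices $n$ fall into three cases.

\medskip
\noindent\textbf{Case 1:} $n\in\cN(s,B)$.
Let $R=4(M+1)/\eps$. Since $K_\beta(s,B)<\infty$, for almost every $x$ we have $\|z\|>R\min(1-u,w)$ for all large such $n$.

If $1-u\le w$, then $\|z\|>2(1-u)$, and the second bound in \eqref{shift} gives $D\le1$. Otherwise $\|z\|>Rw$. For $T\le\|z\|/2$ we then have $J(z,T)\le1$. For $T>\|z\|/2$ we have $2(M+1)\log A\le\eps TL$, and \eqref{sweepeq} follows from \eqref{J2}.

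\medskip
\noindent\textbf{Case 2:} $A\ge B$ and $1/r<1-u<A^{-s}/L$.
By Lemma~\ref{summable}, the numbers $1-u_n$ are summable over these indices. So almost surely $\|z\|>2(1-u)$ for all large such $n$, and again $D\le1$.

\medskip
\noindent\textbf{Case 3:} $A\ge B$ and $1/r<u<A^{-s}/L$.
Let $y=1/(L\log A)$, so that $y\ge4u$ by \eqref{Blarge}. By Lemma~\ref{summable}, almost surely $\|z\|>y$ for all large such $n$. If $\|z+T\|>2u$, the first bound in \eqref{shift} gives $D\le1$.

Otherwise, lift $z$ to $\R$ so that $|z+T|\le2u$. Since $z\le2u$ and $\|z\|>y$, we have $z<-y$. Thus $[z-u,z-u+T]$ contains $[-y,-3u]$, and
\[
J(z-u,T)\ge\log\frac y{3u}\ge\log\frac{A^s}{3\log A}.
\]
On the other hand, \eqref{shift} and \eqref{J1} give
\[
D\le2+2\log(ru)\le2+2(1-s)\log A.
\]
By \eqref{Blarge}, $D\le(\tau-1+\eps)J(z-u,T)$.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

Fix $0<\eps<1$ and a large integer $M$. To each large $N$ we attach the scale $n$ defined by $Mq_n\le N<Mq_{n+1}$. Then $N\lambda<M$ and $N+qL\le(1/L+1/M)NL$. We choose $M$, depending only on $\eps$ and $\tau$, so large that for large $n$ the terms $O(N+qL)$ in Lemma~\ref{structure} are at most $\eps NL/(\tau+2)$. In particular
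\begin{equation}\label{bulkeps}
|S_N(\psi\wedge4q)-2NL|\le\eps NL,\qquad\text{and so}\qquad F_N,\ G_N\ge NL .
\end{equation}

Fix $x$ outside the orbits of $0$ and $\beta$, satisfying Lemmas~\ref{shadow} and~\ref{sweep}. Put $\widetilde F_N=\widetilde S_N(x)$ and $\widetilde G_N=\widetilde S_N(x-\beta)$. By \eqref{passage}, \eqref{sweepeq} and \eqref{bulkeps}, there is $C'$ such that for large $N$,
\begin{equation}\label{trunc}
\widetilde F_N\le(\tau+\eps)\widetilde G_N+3\eps G_N+C'\lambda^{-1}.
\end{equation}
As $\eps$ is arbitrary, it suffices to show that every sequence $N\to\infty$ has a subsequence along which
\begin{equation}\label{goal}
F_N\le(\tau+4\eps)G_N+o(F_N).
\end{equation}
Passing to a subsequence, we are in one of two cases. All asymptotic notation below refers to the subsequence.

\medskip
\noindent\textbf{Case 1:} $\lambda F_N\to\infty$.
Any $Q$ consecutive points of the orbit are $\lambda$-separated, so at most $2M$ terms of $F_N$ exceed $\lambda^{-1}$. List them in order of time. Passing to a subsequence, we may assume that their number is constant and that the ratio of each of them to $F_N$ converges. Call a term \emph{heavy} if this limit is positive. Every term of $F_N$ that is not heavy is $o(F_N)$, uniformly. If no term is heavy, then $F_N=\widetilde F_N+o(F_N)$, and \eqref{goal} follows from \eqref{trunc}.

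Otherwise let $j_0$ be the time of the first heavy term. This term tends to infinity, so $j_0\to\infty$. For large $N$ and all $0\le j<j_0$ we have $\|x+j_0\alpha\|\le\frac12\|x+j\alpha\|$, and hence $\|(j_0-j)\alpha\|\ge\frac12\|x+j\alpha\|$. Therefore
\[
U_{j_0}\le2F_N=O\big(\psi(x+j_0\alpha)\big).
\]
Lemma~\ref{shadow} gives $\Delta(j_0)=o(1/F_N)$. By \eqref{match}, the heavy terms are matched with distinct terms of $G_N$ that are at least $1-o(1)$ times as large. Since $\lambda^{-1}=o(F_N)$, we obtain
\[
F_N-\widetilde F_N\le G_N-\widetilde G_N+o(F_N).
\]
Adding this to \eqref{trunc} proves \eqref{goal}.

\medskip
\noindent\textbf{Case 2:} $\lambda F_N$ is bounded.
By \eqref{bulkeps}, $N\lambda=O(1/L)$, so eventually $N\lambda<1/2$. Let
\[
\cJ=\Big\{0\le j<N:\ \|x+j\alpha\|<\frac1{4q}\Big\},\qquad E=\sum_{j\in\cJ}\psi(x+j\alpha).
\]
If $i$ is the difference of two elements of $\cJ$, then $\|ip/q\|\le\|i\alpha\|+N\lambda/q<1/q$, so $q$ divides $i$. Thus $\cJ$ lies in one residue class modulo $q$, and $\#\cJ\le2N/q$. By \eqref{bulkeps},
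\begin{equation}\label{FE}
F_N\le(2+\eps)NL+E,\qquad G_N\ge(2-\eps)NL .
\end{equation}
Let $m=\min_{0\le j<N}\|x+j\alpha\|$. If $mqL\to\infty$, then $E\le2N/(qm)=o(NL)$, and \eqref{goal} follows from \eqref{FE}.

Otherwise we may assume that $m=O(1/(qL))$. The minimum is then attained at an element of $\cJ$, which we write as $j_0+kq$ with $0\le j_0<q$. For $0\le i\le k$ we have $\|x+(j_0+(k-i)q)\alpha\|\le m+i\lambda$. Hence
\[
\lambda F_N\ge\sum_{i=0}^k\frac\lambda{m+i\lambda}\ge\log\Big(1+\frac{k\lambda}m\Big).
\]
The left-hand side is bounded, so $k\lambda=O(m)$ and $\|x+j_0\alpha\|=O(m)$. It follows that $j_0\to\infty$ and, by Lemma~\ref{recip}, that
\[
U_{j_0}=O(qL)=O(\psi(x+j_0\alpha)).
\]
Lemma~\ref{shadow} gives $\Delta(j_0)=o(m)$. Every element of $\cJ$ is at least $j_0$, so \eqref{match} applies to all of them. Therefore
\begin{align*}
G_N&\ge S_N(\psi\wedge4q)(x-\beta)+(1-o(1))E-4q\,\#\cJ\\
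&\ge(2-\eps)NL+E-o(F_N).
\end{align*}
With \eqref{FE} this gives $F_N\le(1+2\eps)G_N+o(F_N)$, which implies \eqref{goal}. \qed

\section{Extreme historic behaviour and physical measures}\label{SecCor}

We now deduce Theorem~\ref{T2} from Theorem~\ref{T1}.

\subsection{Every slope: proof of (1)}

Let $\eta_n=1-L_n/L_{n+1}$. Since $\prod(1-\eta_n)=0$, we have $\sum\eta_n=\infty$. By Lemma~\ref{BC} with $\theta_n=\eta_n$, condition \eqref{extreme} holds for almost every $\beta$. It defines a $G_\delta$ set and is invariant under $\beta\mapsto-\beta$. It remains to show that it fails when $\sigma(\beta)>0$. So assume that $H(\beta)<\infty$ and that $K_\beta(s,B)<\infty$ for some $s,B$. Consider large $n$ with $b>1/4$, and note that $\eta_n\le\min(1,\log(Q/q)/L)$.

If $A\ge L$, then $n\in\cN(s,B)$ and $Q/q<r\le A^2$. So $\eta_n\le4\min(1-u,w)$, and these terms are summable.

If $A<L$, then $\kappa=(Q/q)^{1/4}\le L^{1/2}$. Consider the integers $j$ with $Q/(8\kappa)<j\le Q/8$. They satisfy $q\le8j$, and $\Delta(j)\ge1/(8q)$ by \eqref{Delta}. Also
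\[
\lambda^{-1}\log(2+j/q)\le16j\kappa\log(2+L^2)=O(jL).
\]
So $W_j=O(jL)$ by Lemma~\ref{recip}. The sum of $1/j$ over this range is $\log\kappa+O(1/q)$. Hence $\eta_n=O(1/q+\sum_j1/W_j)$. The ranges are disjoint, being contained in $(q_n/8,q_{n+1}/8]$. So these terms are summable too. \qed

\subsection{The exceptional positions: proof of (2)}

By the ergodic theorem for the Gauss map, almost every $\alpha$ has two properties. First, $L_n=O(n)$. Second, for each $\eps>0$ there is $D$ such that
\begin{equation}\label{gauss}
\sum_{k<n:\ a_{k+1}>D}\log(4a_{k+1})\le\eps n\qquad\text{for all large }n .
\end{equation}
For such $\alpha$ we show that $Z=\{\beta\in[0,1):H(\beta)<\infty\}$ has dimension zero. This suffices, since the behaviour is extreme outside $Z\cup(-Z)$.

Let $\beta\in Z$ and $0<c<1/2$. If $b_n\ge c$ and $cq/4<j\le cq/2$, then \eqref{Delta} and Lemma~\ref{recip} give $W_j=O_c(qL)$. Hence $\sum_{b_n\ge c}1/L_n<\infty$. Since $L_n=O(n)$, Kronecker's lemma shows that $\{n:b_n\ge c\}$ has density zero.

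Let $m_k$ be an integer nearest to $q_k\beta$, and put $e_k=m_{k+1}-a_{k+1}m_k-m_{k-1}$. Then
\[
|e_k|\le b_{k+1}+a_{k+1}b_k+b_{k-1}.
\]
So the integer $e_k$ has at most $4a_{k+1}$ possible values, and the set of $k$ with $a_{k+1}\le D$ and $e_k\ne0$ has density zero. By \eqref{gauss}, if $\gamma>0$ is small and $n$ is large, at most $e^{2\eps n}$ words $(e_k)_{k<n}$ have fewer than $\gamma n$ such indices. Such a word and two initial values determine $m_n$, and $|\beta-m_n/q_n|\le1/(2q_n)$.

Thus every $\beta\in Z$ belongs, for all large $n$, to a union of $O(e^{2\eps n})$ intervals of length $1/q_n=O(2^{-n/2})$, and this union does not depend on $\beta$. So $\dim_HZ\le4\eps/\log2$. \qed

\subsection{Physical measures: proof of (3) and (4)}

By the triangle inequality, $\Delta_\beta(N)+\Delta_{-\beta}(N)\ge1/U_{2N}$. Lemma~\ref{recip} then gives
\[
\min\big(W_N(\beta),W_N(-\beta)\big)\le7U_{2N}.
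\]
If $k\beta=0$ with $k\ge1$, then $\Delta_{\pm\beta}(N)\ge1/(kU_{kN})$, so $W_N(\pm\beta)\le(k+5)U_{kN}$. If $H(0)=\infty$, then $\sum_N1/U_{kN}=\infty$ for every $k$, by monotonicity. So one of $H(\pm\beta)$ is infinite, and both are when $\beta$ is rational. Since the segment in Theorem~\ref{T1} always contains $\mu_\infty$, this proves (3).

If $H(0)<\infty$, then $H(\pm\beta)\le2H(0)<\infty$. Replacing $\beta$ by $-\beta$ preserves $\cN(s,B)$ and, on this set, exchanges $u_n$ and $1-u_n$. As
\[
\min(1,w)\le\min(u,w)+\min(1-u,w)\le2w,
\]
the sums $K_{\pm\beta}(s,B)$ are both finite if and only if $\sum_{\cN(s,B)}w_n<\infty$. This is the criterion in (4). If $\beta=\ell\alpha$, then $bL\le|\ell|\lambda L=|\ell|/(qA)$, so $\cN(s,B)$ is finite. \qed

\subsection{Intermediate limit sets: proof of (5)}

Here $r>q$ for large $n$. So $A_n\to\infty$, and $w_n\ge1/2$ eventually. Also $\sum1/L_n<\infty$. For $N\ge kq$ we have $U_N\ge\sum_{i\le k}1/(i\lambda)\ge\lambda^{-1}\log(k+1)$. Hence
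\[
\sum_{q\le N<Q}\frac1{U_N}\le\frac1r\sum_{1\le k\le r}\frac1{\log(k+1)}=O\Big(\frac1{\log r}\Big)=O\Big(\frac1L\Big),
\]
and $H(0)<\infty$.

Given $s_+,s_-\in[0,1]$, put $y_n=4A_n^{-s_+}/L_n$ for even $n$ and $y_n=4A_n^{-s_-}/L_n$ for odd $n$. By Lemma~\ref{nested}, there is a dense set of $\beta$ such that $u_n\in[y_n,2y_n]$ for large even $n$, and $1-u_n\in[y_n,2y_n]$ for large odd $n$. The large odd indices contribute at most $\sum8/L_n<\infty$ to $K_\beta(s,B)$. A large even index belongs to $\cN(s,B)$ if $s>s_+$, and then contributes at least $1/2$. It does not belong to $\cN(s,B)$ if $s<s_+$. So $\sigma(\beta)=s_+$, and symmetrically $\sigma(-\beta)=s_-$. \qed

\section{More than two stopping points}\label{SecMore}

Take $x_0=0$. The map $\p_i\mapsto(t_i,\beta_i)$ is a measure-preserving homeomorphism from $\T^2\setminus\Sigma$ onto $(0,1)\times\T$, and it depends continuously on $\alpha$. So it suffices to prove Theorem~\ref{T3} with $(\beta_1,\dots,\beta_d)\in\T^d$ as the parameter. We may assume that the $\beta_i$ are distinct.

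\subsection{The star: proof of Theorem~\ref{T3}(1)}

The sequence $L_n$ grows at least linearly, and almost every $\alpha$ satisfies $a_{n+1}\le n^2$ eventually. So the hypothesis holds for almost every $\alpha$.

Fix $\eps>0$. Choose an integer $M$ such that $|S_N(\psi\wedge4q)-2NL|\le\eps NL$ for all large $n$ and all $N\ge Mq$. Let
\[
X_n=\{x:\ S_N(x)>(2+2\eps)NL\text{ for some }N\in[Mq,MQ]\},
\]
and let $g=((\psi\wedge QL)-4q)^+$, so that $\int g\le2\log(QL/q)$. If $x\in X_n$, then either $\psi(x+j\alpha)>QL$ for some $0\le j<MQ$, or $\sup_NS_Ng(x)/N>\eps L$. By the maximal ergodic inequality,
\[
\Leb(X_n)\le\frac{2M}{L_n}+\frac{2(L_{n+1}-L_n+\log L_n)}{\eps L_n}.
\]
Hence $\sum\Leb(X_n)^2<\infty$.

When $(x,\beta_1,\dots,\beta_d)$ is uniformly distributed, the points $x-\beta_i$ are independent and uniform. So almost surely, for all large $n$, at most one of them lies in $X_n$. For all $N\in[Mq,MQ]$, every coordinate of $\bS_N(x)$ is then at least $(2-\eps)NL$. All but one are at most $(2+2\eps)NL$, and the exceptional coordinate depends only on $n$. Letting $\eps\to0$, Proposition~\ref{reduction} shows that $p\omega(\x)$ is contained in the star $\bigcup_i[\mu_\infty,\delta_{\p_i}]$.

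By Theorems~\ref{T2}(1) and~\ref{ratio}, almost surely $\limsup S_N(x-\beta_i)/S_N(x-\beta_j)=\infty$ for all $i\ne j$. Along a sequence realizing this upper limit, the exceptional coordinate must be the $i$th, and so $\mu[\bS_N(x)]\to\delta_{\p_i}$. Thus $p\omega(\x)$ is a connected subset of the star containing all its tips, and it equals the star. \qed

\subsection{The simplex: proof of Theorem~\ref{T3}(2)}

Let $\Pi(\xi)=\xi/\sum_i\xi_i$. We deduce the result from the following lemma, which we prove afterwards.

\begin{lemma}\label{dense}
Let $\alpha$ be irrational, $\xi\in(0,1)^d$ and $\gamma>0$. For a dense set of $(\beta_1,\dots,\beta_d)$ and almost every $x$, there are infinitely many $N$ with $|\Pi(\bS_N(x))-\Pi(\xi)|<\gamma$.
\end{lemma}

For rational $\xi\in(0,1)^d$ and $k\ge1$, let $Y_{\xi,k}$ be the set of $x$ such that, for some $N>k$, the vector $\bS_N(x)$ is finite and $|\Pi(\bS_N(x))-\Pi(\xi)|<1/k$. This condition is open in $(x,\alpha,\beta_1,\dots,\beta_d)$. By Fatou's lemma, the parameters with $\Leb(Y_{\xi,k})>1-1/k$ form an open set. By Lemma~\ref{dense}, this set is dense in each fibre with $\alpha$ irrational. The intersection over $\xi$ and $k$ is therefore residual, both in each such fibre and in the whole parameter space.

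For parameters in this intersection and each $\xi$, almost every $x$ belongs to infinitely many $Y_{\xi,k}$. So $\mu[\xi]\in p\omega(\x)$ by Proposition~\ref{reduction}. Since $p\omega(\x)$ is closed, it is the whole simplex. \qed

\begin{proof}[Proof of Lemma~\ref{dense}]
Fix a small $\eps>0$. Implied constants may depend on $\xi$ but not on $\eps$. In each of two cases we find infinitely many $N$ for which $\bS_N(x)$ is proportional to $\xi+O(\eps)$.

\medskip
\noindent\textbf{Case 1:} $\sum_{A_n\ge B}\min(1,w_n)=\infty$ for every $B$.
We use slow passages. Choose a set $\cN$ along which $A_n\to\infty$ and such that $\sum_\cN\min(1,w_n)=\infty$. By Lemma~\ref{nested}, there is a dense set of $(\beta_i)$ such that, for all large $n\in\cN$,
\[
v_i:=z_n(\beta_i)\in[A^{-\xi_i}/L,\ 2A^{-\xi_i}/L]\qquad(1\le i\le d).
\]
By Lemma~\ref{BC}, for almost every $x$ there are infinitely many $n\in\cN$ with $z=-y$ and $\frac\eps2\min(1,w)\le y\le\eps\min(1,w)$. Put $N=\lfloor y/\lambda\rfloor$, which tends to infinity with $n$. For large $n$ we have
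\[
[v_i,v_i+y]\subset[1/r,1/2],\qquad \tfrac\eps4A^{\xi_i}\le y/v_i\le A^{\xi_i}\log A .
\]
So Lemma~\ref{structure} gives, for large $n$,
\[
\lambda S_N(x-\beta_i)=2N\lambda L+\log(1+y/v_i)+O(1)=(\xi_i+O(\eps))\log A .
\]

\medskip
\noindent\textbf{Case 2:} $\sum_{A_n\ge B}\min(1,w_n)<\infty$ for some $B\ge3$.
We use close visits. Put $e_n=w_n$ if $A_n\ge B$, and $e_n=0$ otherwise. Then $\sum e_n<\infty$ and
\[
L_{n+1}-L_n\le\log r_n\le\log(BL_n)+e_nL_n .
\]
Starting from a large $n_0$, let $n_{k+1}$ be the least $n$ with $q_n\ge q_{n_k}L_{n_k}^2$. Write $\Lambda_k=L_{n_k}$ and $m=n_{k+1}-1$. Then $L_m\le\Lambda_k+2\log\Lambda_k$, so $\Lambda_{k+1}-\Lambda_k=O_B(\log\Lambda_k+e_m\Lambda_k)$. Hence
\[
\log\log\Lambda_{k+1}-\log\log\Lambda_k\le\frac{\Lambda_{k+1}-\Lambda_k}{\Lambda_k\log\Lambda_k}=O_B\Big(\frac1{\Lambda_k}+e_m\Big).
\]
Summing over $k$ shows that $\sum_k1/\Lambda_k=\infty$.

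For $n=n_k$, let $q^*$ be the largest denominator of a convergent that is less than $2q$. Thus $q\le q^*<2q$, and $\lambda^*=\|q^*\alpha\|=\min_{0<j<2q}\|j\alpha\|$. Define $\delta$ and $N$ as follows.
\begin{itemize}
\item[(a)] If $\lambda^*>\eps^2/(qL)$, let $\delta=\eps^3/(qL)$ and $N=2q$. Then $\lambda^*>\delta/\eps$.
\item[(b)] Otherwise, let $\delta=\eps/(qL)$ and $N=2q^*$. Then $\lambda^*\le\eps\delta$.
\end{itemize}
In both cases $qL\le\eps/\delta$.

Consider the closed arcs of radius $\eps\delta$ centred at the points $\ell\alpha+\delta/\xi_i$, $0\le\ell<q$. Their centres are $2/q$-dense, and $1/q_{n_{k+1}}\le1/(qL^2)=o(\eps\delta)$. So for large $k$, each arc of stage $k$ contains an arc of stage $k+1$. We obtain a dense set of $(\beta_i)$ such that, for all large $k$, there are $0\le\ell_i<q$ with
\[
\|\beta_i-\ell_i\alpha-\delta/\xi_i\|\le\eps\delta\qquad(1\le i\le d).
\]
Since $q\eps\delta\ge\eps^4/\Lambda_k$, Lemma~\ref{BC} applies. For almost every $x$ it gives infinitely many $k$ such that $\|x+j\alpha\|\le\eps\delta$ for some $0\le j<q$. For such $k$, we have $j+\ell_i<N$ and
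\begin{equation}\label{hit}
\|x-\beta_i+(j+\ell_i)\alpha\|=\delta/\xi_i+O(\eps\delta).
\end{equation}

In case (a), the other points among the first $N$ of the orbit of $x-\beta_i$ have norm at least $\lambda^*-O(\delta)\ge\delta/(2\eps)$. Applying \eqref{block} to the two blocks of length $q$ gives $S_N(x-\beta_i)=(\xi_i+O(\eps))/\delta$.

In case (b), each of the two blocks of length $q^*$ contains one of the times $j+\ell_i$, $j+\ell_i\pm q^*$. As $\lambda^*\le\eps\delta$, both of the corresponding points satisfy the estimate \eqref{hit}. By separation, for large $k$ they are the closest to $0$ in their blocks. So \eqref{block} gives $S_N(x-\beta_i)=(2\xi_i+O(\eps))/\delta$.

The alternative between (a) and (b) does not depend on $i$, so the lemma follows.
\end{proof}

\end{document}
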